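\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}
\title{Erd\H{o}s--P\'osa property for induced and distant packings\\ of long $S$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(\ell,S)$-cycle is a cycle of length at least $\ell$ that meets a prescribed vertex set~$S$.
Ahn and Kwon showed that if a graph has no induced packing of $k$ such cycles, then $\Oh(\ell k^{13}+\ell^3k^2)$ closed neighbourhoods meet them all.
We lower this to $\Oh(\ell k\log k)$, which is optimal for every fixed $\ell$.
We also prove that if there are no $k$ such cycles pairwise at distance greater than $d$, then $\Oh(k\log k)$ balls of radius $12(\ell+d)$ meet them all.
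This settles two of the three conjectures of Ahn and Kwon, and we prove the third when $S$ is the whole vertex set.
Our method also proves the conjecture of Distel et al.\ that the radius in the coarse Gallai theorem need not depend on~$k$.
\end{abstract}

\section{Introduction}

Erd\H{o}s and P\'osa~\cite{EP} proved that the cycles of a graph with no $k$ vertex-disjoint cycles can be met by $\Oh(k\log k)$ vertices, and that this order cannot be lowered.
The same order suffices for \emph{$S$-cycles}, the cycles through a vertex of a prescribed set $S$~\cite{PW}.
For cycles of length at least $\ell$, the right order is $\ell k+k\log k$~\cite{MNSW}.
For \emph{$(\ell,S)$-cycles}, which satisfy both conditions, Bruhn, Joos, and Schaudt~\cite{BJS} obtained $\Oh(\ell k\log k)$.

Recent work asks for cycles that are far apart, and replaces the hitting vertices by balls.
A \emph{distance-$d$ packing} is a collection of subgraphs pairwise at distance greater than $d$, and an \emph{induced packing} is a distance-$1$ packing.
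Ahn, Gollin, Huynh, and Kwon~\cite{AGHK} treated induced packings of cycles and of long cycles, and Dujmovi\'c, Joret, Micek, and Morin~\cite{DJMM} treated distance-$d$ packings of cycles.
For induced packings of $(\ell,S)$-cycles, Ahn and Kwon~\cite{AK} proved that $\Oh(\ell k^{13}+\ell^3k^2)$ balls of radius $1$ suffice, with an algorithm running in time $\abs{V(G)}^{\Oh(\ell)}$.
They remarked that $\Oh(k^5)$ balls suffice when $\ell=3$.
We improve both the bound and the running time.

\begin{theorem}\label{thm:induced}
Given integers $k\geq1$ and $\ell\geq3$, a graph $G$, and a set $S\subseteq V(G)$, one can find in time $2^{\Oh(\ell)}\abs{V(G)}^{\Oh(1)}$ either an induced packing of $k$ $(\ell,S)$-cycles, or a set $X$ of $\Oh(\ell k\log k)$ vertices such that $B_G(X,1)$ meets every $(\ell,S)$-cycle.
If $S=V(G)$, then the bound on $\abs{X}$ improves to $\Oh(\ell k+k\log k)$.
\end{theorem}

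The case $\ell=3$ is Conjecture~8.2 of~\cite{AK}.
Conjecture~8.6 of~\cite{AK} asks for $\Oh(\ell k+k\log k)$ in general.
Theorem~\ref{thm:induced} proves it when $\ell$ is bounded and when $S=V(G)$, where the previous bound was $\Oh(\ell k\log k)$~\cite{AGHK}.
We do not prove it in full.

Our second theorem covers all distances.
It proves Conjecture~8.8 of~\cite{AK} in a stronger form, since the conjecture allows $\Oh(\ell k+k\log k)$ balls of radius $\Oh(\ell+d)$.

\begin{theorem}\label{thm:far}
For all integers $k\geq1$, $\ell\geq3$, and $d\geq0$, every graph $G$ with a set $S\subseteq V(G)$ has either a distance-$d$ packing of $k$ $(\ell,S)$-cycles, or a set $X$ of $\Oh(k\log k)$ vertices such that $B_G(X,12(\ell+d))$ meets every $(\ell,S)$-cycle.
\end{theorem}

The closest earlier results concern $S=V(G)$.
In that case, Albrechtsen, Bonamy, Bourneuf, and Davies~\cite{ABBD} obtained $\Oh(k\log k)$ balls of radius $\Oh(\ell+d)$, and Chudnovsky et al.~\cite{CDJ} obtained $\Oh(\ell k\log k)$ balls of radius $\Oh(d)$.
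The following theorem implies both, and its bound has the optimal order for all $k\geq2$, $\ell$, and $d$.

\begin{theorem}\label{thm:long}
For all integers $k\geq1$, $\ell\geq3$, and $d\geq1$, every graph $G$ has either a distance-$d$ packing of $k$ cycles of length at least $\ell$, or a set $X$ of $\Oh(k\log k+k\ell/d)$ vertices such that $B_G(X,12d)$ meets every cycle of length at least $\ell$.
\end{theorem}

An \emph{$A$-path} is a path between two distinct vertices of a set $A$.
Distel, Giocanti, Hodor, Legrand-Duchesne, and Micek~\cite{DGH} proved that if there are no $k$ $A$-paths pairwise at distance at least $d$, then $4k-4$ balls of radius $256^kd$ meet all $A$-paths.
They conjectured that the radius can be made independent of $k$, and asked whether it can be linear in $d$.
We prove both.

\begin{theorem}\label{thm:gallai}
For all integers $k,d\geq1$, every graph $G$ with a set $A\subseteq V(G)$ has either a distance-$d$ packing of $k$ $A$-paths, or a set $X$ of $\Oh(k)$ vertices such that $B_G(X,12d)$ meets every $A$-path.
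\end{theorem}

\subsection{Proof overview}

\paragraph{Gates.}
As in~\cite{AK}, we first dispose of the $(\ell,S)$-cycles of length $\Oh(\ell)$.
We then replace the conditions on length and on $S$ by a parity condition.
A gate is a set of edges at one vertex, and a cycle crosses it if it uses exactly one of them.
For a suitable family of gates, every $(\ell,S)$-cycle crosses a gate, and every cycle crossing a gate can be repaired into an $(\ell,S)$-cycle by adding fewer than $\ell$ vertices.

\paragraph{Layered frames.}
For induced packings we grow a frame in the manner of Simonovits~\cite{Sim}.
Controlling the chords of a frame by shortest paths is an idea from~\cite{AGHK,HJ,AK}, and breadth-first search from a subgraph is used in~\cite{DJMM,CDJ}.
We select each ear by linear algebra and let it be a cycle with a tail when necessary.
Every ear then consists of two shortest paths to the previous frame and one more edge.
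It creates boundedly many conflicts, so cycles can be extracted greedily.

\paragraph{Webs.}
For larger distances we use a probability distribution over frame-like objects, called webs.
The minimax theorem gives a distribution with bounded congestion on every ball.
A path may still be close to many others along its length, so we trim all paths simultaneously, using a fixed point theorem.
Each trimmed path is then close to a bounded mass of paths, and each path that was cut short is close to enough of them to restore the lost connections.
Duality has been used for related path packing problems in~\cite{CEL}.
The trimming is inspired by the rerouting of paths through stable matchings~\cite{CHR} and by fractional stable matchings~\cite{AF}.

\subsection{Organisation}

Section~\ref{sec:prelim} collects notation and standard tools, and Section~\ref{sec:gates} introduces gates.
Sections~\ref{sec:frames} and~\ref{sec:webs} treat layered frames and webs, and are independent of each other.
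We derive the four theorems in Section~\ref{sec:proofs}, and discuss lower bounds and open problems in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, while multigraphs may have loops and parallel edges.
For a vertex, vertex set, or subgraph $X$ of $G$, we write $B_G(X,r)$ for the set of vertices at distance at most $r$ from $X$.
All implicit constants are absolute.
Our theorems are trivial for $k=1$, so we assume $k\geq2$.

We work with the cycle space over $\mathbb{F}_2$, and call its dimension the \emph{cycle rank}.
An edge set $\chi$ defines a linear form on the cycle space by $\chi(Z):=\abs{\chi\cap E(Z)}\bmod2$.

\begin{theorem}[Alon, Hoory, and Linial~\cite{AHL}]\label{thm:moore}
A graph of girth $g$ and average degree at least $2+\varepsilon$, where $\varepsilon>0$, has at least $(1+\varepsilon)^{\lfloor g/2\rfloor-1}$ vertices.
\end{theorem}

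\begin{lemma}\label{lem:girth}
For every $\varepsilon>0$ there is $c$ such that, for all $N\geq2$, every multigraph with at most $N$ vertices and cycle rank at least $\varepsilon N$ has a cycle of length at most $c\log N$.
\end{lemma}
\begin{proof}
We may assume that the multigraph is simple.
Some component, with $N'$ vertices say, has cycle rank at least $\varepsilon N'$.
If $N'\leq2/\varepsilon$, then we take any of its cycles.
Otherwise it has at least $(1+\varepsilon/2)N'$ edges, and Theorem~\ref{thm:moore} applies.
\end{proof}

\begin{theorem}[Kakutani~\cite{Kak}]\label{thm:kakutani}
Let $\Delta$ be a non-empty compact convex subset of a Euclidean space, and let $\Phi$ assign to each $x\in\Delta$ a non-empty convex subset of $\Delta$.
If $\{(x,y):y\in\Phi(x)\}$ is closed, then $x\in\Phi(x)$ for some $x\in\Delta$.
\end{theorem}

We also use von Neumann's minimax theorem for finite matrices, and colour-coding~\cite{AYZ}.
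The latter finds a cycle of a given length $t$ through one or two given edges, if there is one, in time $2^{\Oh(t)}\abs{V(G)}^{\Oh(1)}$.

\section{Gates}\label{sec:gates}

A \emph{gate} of $G$ is a pair $(u,\chi)$, where $u$ is a vertex, called its \emph{centre}, and $\chi$ is a set of edges incident with $u$.
A cycle $Z$ \emph{crosses} the gate if $\chi(Z)=1$, that is, if $Z$ has exactly one edge in $\chi$.

Fix $\ell\geq3$.
A cycle is \emph{medium} if its length is at least $\ell$ and at most $3\ell$.
For an edge $f$ of $G$, let $K_G(f)$ consist of $f$ and the edges of all cycles through $f$ of length less than $\ell$.
An \emph{$f$-gate} of $G$ is a gate $(u,\chi)$ in which $\chi$ is the set of all edges of $K_G(f)$ incident with $u$.
The following lemma relates these gates to long cycles through $f$.

\begin{lemma}\label{lem:gates}
Let $f$ be an edge of $G$ that lies on no medium cycle.
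\begin{enumerate}[label=(\roman*)]
\item Every cycle through $f$ of length at least $\ell$ crosses an $f$-gate.
\item Let $(u,\chi)$ be an $f$-gate and let $e\in\chi$. There is a subgraph $D_e$, which is either the edge $e$ or a cycle through $e$ of length less than $\ell$, with the following property: if $Z$ is a cycle with $E(Z)\cap\chi=\{e\}$, then $Z\cup D_e$ has a cycle through $f$ of length at least $\ell$.
\item Every cycle crossing an $f$-gate has length at least $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K:=K_G(f)$ and $f=xy$.
A cycle with an edge in $K$ and an edge outside $K$ crosses an $f$-gate.
So, for (i), it suffices to show that no cycle through $f$ of length at least $\ell$ has all its edges in $K$.
Suppose that $C$ is a shortest such cycle.
Its length exceeds $3\ell$, so it has a vertex $v$ with $\dist_C(v,\{x,y\})\geq(3\ell-1)/2$.
As $v$ lies on a cycle through $f$ of length less than $\ell$, there is a path $P$ from $v$ to $\{x,y\}$ of length at most $(\ell-2)/2$ with all edges in $K\setminus\{f\}$.

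Let $v=v_0,v_1,\dots$ be the vertices of $C$ on $P$, in their order on $P$, and let $t$ be the least index with $\dist_C(v_t,\{x,y\})<\ell$.
For $i<t$, replace the subpath of $C-f$ between $v_i$ and $v_{i+1}$ by $v_iPv_{i+1}$.
The resulting cycle contains $f$ and has all edges in $K$.
It also contains a subpath of $C$ from $v_i$ to $\{x,y\}$, so its length is at least $\ell$.
By the choice of $C$, we get $\dist_C(v_i,v_{i+1})\leq\abs{E(v_iPv_{i+1})}$.
Summing over $i<t$ gives $\dist_C(v,\{x,y\})\leq(\ell-2)/2+\ell-1$, a contradiction.

For (ii), let $D_e:=e$ if $e=f$, and otherwise let $D_e$ be a cycle through $e$ and $f$ of length less than $\ell$.
The second edge $e'$ of $Z$ at $u$ is not in $K$.
The graph $Z\cup D_e$ is $2$-connected, so it has a cycle through $f$ and $e'$.
This cycle has length at least $\ell$, because $e'\notin K$.
It is not medium, so $Z\cup D_e$ has more than $3\ell$ vertices, which gives (iii).
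\end{proof}

We call $D_e$ the \emph{repair} of $e$.

\section{Layered frames}\label{sec:frames}

In this section, $G$ is a graph with no medium $S$-cycle.
We put $\rho:=3$ if $S=V(G)$, and $\rho:=\ell$ otherwise.
Our aim is the following proposition.

\begin{proposition}\label{prop:induced}
One can find in time $2^{\Oh(\ell)}\abs{V(G)}^{\Oh(1)}$ either an induced packing of $k$ $(\ell,S)$-cycles, or a set $X$ of $\Oh(\rho k\log k)$ vertices such that $B_G(X,1)$ meets every $(\ell,S)$-cycle.
\end{proposition}

An \emph{$S$-gate} of an induced subgraph $G'$ is an $f$-gate of $G'$ for an edge $f$ incident with $S$.
We use the repairs of Lemma~\ref{lem:gates}(ii), taken in $G'$, except that we set $D_e:=e$ when $S=V(G)$.
By Lemma~\ref{lem:gates}(ii) and~(iii), the following holds for every $S$-gate $(u,\chi)$ of $G'$ and every $e\in\chi$.
\begin{enumerate}[label=(R)]
\item $D_e$ is a connected subgraph of $G'$ that contains $u$ and has fewer than $\rho$ vertices. If $Z$ is a cycle of $G'$ with $E(Z)\cap\chi=\{e\}$, then $Z\cup D_e$ contains an $(\ell,S)$-cycle.
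\end{enumerate}

\subsection{The construction}

We construct subgraphs $H_0\subseteq H_1\subseteq\cdots$ of $G$, vertex sets $X_0\subseteq X_1\subseteq\cdots$, and gates $(u_1,\chi_1),(u_2,\chi_2),\dots$, starting from the null graph $H_0$ and $X_0=\emptyset$.
Let
\[
G_j:=G-\bigl(B_G(X_j,1)\setminus V(H_j)\bigr).
\]
We will have $H_j\subseteq G_{j-1}$, so that $G_0\supseteq G_1\supseteq\cdots$.
We maintain two properties.
\begin{enumerate}[label=(I\arabic*)]
\item The forms $\chi_1,\dots,\chi_j$ give a basis of the dual of the cycle space of $H_j$, and $u_1,\dots,u_j\in X_j$.
\item Each component of $G_j$ contains at most one component of $H_j$.
\end{enumerate}
If no cycle of $G-B_G(X_{j-1},1)$ crosses an $S$-gate of $G_{j-1}$, then the construction stops.
Otherwise, let $C$ be such a cycle and let $(u_j,\chi_j)$ be such a gate crossed by $C$.
Step $j$ has three parts.

\paragraph{Adding an ear.}
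Let $G^*$ be the component of $G_{j-1}$ containing $C$.
Let $H^*$ be the component of $H_{j-1}$ in $G^*$ if there is one, and the single vertex $u_j$ otherwise.
Let $F$ be a breadth-first search forest of $G^*$ with root set $V(H^*)$, and put $h_j(v):=\dist_{G^*}(v,H^*)$.

By (I1), some form $\psi=\chi_j+\sum_{i<j}c_i\chi_i$ vanishes on all cycles of $H_{j-1}$.
As $C$ avoids $u_1,\dots,u_{j-1}$, we have $\psi(C)=1$.
The graph $H^*\cup F$ is a connected spanning subgraph of $G^*$ with the same cycles as $H^*$.
For each edge $ab$ of $C$ outside $H^*\cup F$, take a cycle $C_{ab}$ through $ab$ in $(H^*\cup F)+ab$.
The sum of $C$ and all these cycles lies in the cycle space of $H^*$.
Hence $\psi(C_{ab})=1$ for some such edge $ab$.

Obtain $H_j$ from $H_{j-1}$ by adding $ab$ and the two paths of $F$ from $a$ and $b$ to their roots.
The cycle rank grows by exactly one, and $C_{ab}\subseteq H_j$.
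This gives (I2) and the first part of (I1).
In particular, $u_j\in V(H_j)$.

The set $V_j:=V(H_j)\setminus V(H_{j-1})$ is a \emph{layer}; it may be empty, and it avoids $B_G(X_{j-1},1)$.
The \emph{height} of $v\in V_j$ is $h_j(v)$, and a \emph{level} is the set of all vertices of one layer having a given height.
Each level has at most two vertices.
Note that $h_j$ changes by at most one along each edge of $G^*$.

\paragraph{Selecting vertices.}
Let $B_j:=B_{G_{j-1}}(u_j,\rho)$.
In step $j$ we \emph{select}
\begin{enumerate}[label=(S\arabic*)]
\item $u_j$, $a$, $b$, and the vertex of $V_j$ at which the two added paths merge, if there is one;
\item both ends of every edge of $G$ between $V_j$ and $V(H_{j-1})$;
\item for every $i\leq j$ with $V_i\cap B_j\neq\emptyset$, one lowest and one highest vertex of $V_i\cap B_j$.
\end{enumerate}
A level becomes \emph{special} as soon as one of its vertices is selected.
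The lowest and highest levels of every layer are special, and every vertex of $H_j$ outside the special levels has degree $2$ in $H_j$.
The \emph{window} $W_j$ is the union, over the layers $V_i$ in (S3), of all levels of $V_i$ from the lowest to the highest that meet $B_j$.
Within each layer, the heights in $W_j$ differ by at most $2\rho$.

\paragraph{Enlarging the hitting set.}
Let $D_j$ be the union of the repairs of the edges in $\chi_j\cap E(H_j)$.
Obtain $X_j$ from $X_{j-1}$ by adding $V(D_j)$ and every level whose height is within $3\rho$ of the height of a special level of the same layer.
Then $u_j\in X_j$, which completes (I1).

\subsection{Conflicts in the frame}

A level of height $t$ is \emph{guarded} if its layer has a special level with height in $[t-2\rho,t]$.
Thus special levels and the levels of windows are guarded.
The next lemma shows that a small ball around a vertex outside $X_j$ sees very little of the frame.

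\begin{lemma}\label{lem:ball}
Let $v\in V(G_j)\setminus X_j$.
Then $B_{G_j}(v,\rho)$ meets at most one of $V_1,\dots,V_j$, and it meets no level that is guarded after step $j$.
\end{lemma}
\begin{proof}
Let $v_0\dots v_m$ be a shortest path in $G_j$ from a special level to $V(G_j)\setminus X_j$, if such a path exists.
We claim that $m>3\rho$.
All its vertices except $v_m$ are in $X_j$, and $m\geq1$.
Hence all of them lie in $B_G(X_j,1)\cap V(G_j)\subseteq V(H_j)$.
None of $v_1,\dots,v_m$ lies in a special level, so by (S2) the path stays in one layer.
If $m\leq3\rho$, then the heights of $v_0$ and $v_m$ differ by at most $3\rho$, and so $v_m\in X_j$.
This proves the claim.

Let $x\in B_{G_j}(v,\rho)\cap V_i$.
There is a path in $H_j$ that descends from $x$ through all lower levels of $V_i$, one level per edge.
If the level of $x$ were guarded, then $v$ would be within distance $3\rho$ of a special level, contrary to the claim.
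As the lowest level of $V_i$ is special, it follows that $h_i(x)>2\rho$.
If the ball also contained a vertex of $H_{i-1}$, then this vertex would be within distance $2\rho$ of $x$ in $G_{i-1}$, giving $h_i(x)\leq2\rho$.
So the ball meets no earlier layer, and the lemma follows.
\end{proof}

We deduce that each step changes little, and that different steps act in different places.

\begin{lemma}\label{lem:steps}
The following hold for every step $j$.
\begin{enumerate}[label=(\roman*)]
\item At most $12$ edges of $G$ join $V_j$ to $V(H_{j-1})$, and at most $22$ vertices are selected.
\item No vertex selected in step $j$, and no vertex of $W_j$, lies in a level that was guarded after step $j-1$.
\item $H_j$ has maximum degree at most $4$, no later step adds an edge at $u_j$, and $\abs{X_j}=\Oh(\rho j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex of $V_j$ with a neighbour in $H_{j-1}$ has height $1$, so there are at most two of them.
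By Lemma~\ref{lem:ball}, the neighbours in $H_{j-1}$ of such a vertex lie in one layer.
They lie in three consecutive levels, so there are at most six.
Also, $B_j$ meets at most one layer other than $V_j$.
Thus (S1), (S2), and (S3) select at most $4$, $14$, and $4$ vertices, which proves (i).

Every vertex selected in step $j$ is within distance $\rho$ in $G_{j-1}$ of a vertex outside $X_{j-1}$.
By Lemma~\ref{lem:ball}, its level was not guarded.
In particular, this applies to the lowest and the highest level of $W_j$ in an earlier layer.
Their heights differ by at most $2\rho$, so no level between them was guarded either.
This proves (ii).

A vertex has degree at most $3$ when it enters the frame.
It gains edges later only in a step that selects it, and then it gains at most two.
By (ii), this happens at most once, and only if its level was not yet special, in which case it had degree $2$.
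This proves the first two assertions of (iii).
Finally, step $j$ adds at most $4\rho+22\cdot2(6\rho+1)$ vertices to $X_{j-1}$.
\end{proof}

Suppose that $n$ steps have been performed.
A \emph{cell} is either a special level, or the non-empty union of all levels strictly between two consecutive special levels of a layer.
The cells partition $V(H_n)$.
Let $\Lambda$ be the graph whose nodes are the cells and the sets $V(D_1),\dots,V(D_n)$, two nodes being adjacent if they are at distance at most $1$ in $G$.

\begin{lemma}\label{lem:conflict}
The maximum degree of $\Lambda$ is bounded by an absolute constant.
\end{lemma}
\begin{proof}
A cell is adjacent to at most two cells of its own layer.
By Lemma~\ref{lem:steps}(ii), vertices of a given level are selected in at most one step.
By (S2) and Lemma~\ref{lem:steps}(i), a cell is therefore adjacent to at most $12$ cells of other layers.

The layers after $V_j$ avoid $B_G(D_j,1)$.
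So every vertex of $H_n$ in $B_G(D_j,1)$ belongs to $H_j$, hence to $B_j$ by (R), and hence to $W_j$.
By Lemma~\ref{lem:steps}(ii), the windows are pairwise disjoint, and all special levels in $W_j$ were made special in step $j$.
Thus $W_j$ is a union of at most $44$ cells.
It follows that $V(D_j)$ is adjacent to at most $44$ cells, and that each cell is adjacent to at most one set $V(D_j)$.

Finally, let $i<j$ and suppose that $v\in V(D_j)\cap B_G(D_i,1)$.
Then $v$ is a vertex of $G_{j-1}$ in $B_G(X_{j-1},1)$, so it lies in $H_{j-1}$.
Hence $v\in W_i\cap W_j$, which is impossible.
\end{proof}

We can now extract the packing.

\begin{proof}[Proof of Proposition~\ref{prop:induced}]
Let $n:=\lceil ck\log k\rceil$ for a sufficiently large constant $c$.
Suppose that the construction stops after $j<n$ steps.
By Lemma~\ref{lem:gates}(i) applied to $G_j$, the graph $G-B_G(X_j,1)$ has no $(\ell,S)$-cycle, and we return $X_j$.

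Otherwise, consider $H_n$.
By (I1), each of its cycles crosses one of the gates $(u_j,\chi_j)$.
Let $M$ be the multigraph obtained from $H_n$ by suppressing all vertices outside the special levels.
It has at most $44n$ vertices, maximum degree at most $4$, and cycle rank $n$.
The vertices suppressed in one edge of $M$ lie in a single cell, and deleting a cell destroys at most eight edges of $M$.

We repeat the following while the remaining part of $M$ has cycle rank at least $n/2$.
By Lemma~\ref{lem:girth}, there is a cycle $Z$ of $H_n$ that avoids the deleted cells and meets $\Oh(\log n)$ cells.
It crosses some gate $(u_j,\chi_j)$, using an edge that belongs to $H_j$ by Lemma~\ref{lem:steps}(iii).
As $Z\subseteq G_{j-1}$, property (R) gives an $(\ell,S)$-cycle in $Z\cup D_j$.
We record this cycle, and delete all cells within distance $3$ in $\Lambda$ of a cell that meets $Z$.

By Lemma~\ref{lem:conflict}, each round lowers the cycle rank by $\Oh(\log n)$.
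So there are $\Omega(n/\log n)$ rounds, which is at least $k$ when $c$ is large.
If $Z\cup D_j$ and a later $Z'\cup D_{j'}$ were at distance at most $1$ in $G$, then a cell meeting $Z'$ would be within distance $3$ in $\Lambda$ of a cell meeting $Z$, because $u_j\in V(Z)$ and $u_{j'}\in V(Z')$.
Hence the recorded cycles form an induced packing.

There are at most $\abs{V(G)}$ steps, as the centres $u_j$ are distinct.
The sets $K_{G_j}(f)$ and the repairs are found by colour-coding.
Finding a cycle that crosses a given gate is a connectivity test.
Everything else uses breadth-first search, linear algebra, and the search for a cycle through two edges of a $2$-connected graph, all in polynomial time.
\end{proof}

\section{Webs}\label{sec:webs}

Throughout this section we fix a graph $G$, an arbitrary family of gates of $G$, a set $U\subseteq V(G)$, and an integer $d\geq1$.
All gates are taken from this family, and a cycle is \emph{essential} if it crosses one of them.
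Distances and balls are always taken in $G$.
We prove the following.

\begin{proposition}\label{prop:far}
There is either a distance-$d$ packing of $k$ essential cycles contained in $B_G(U,4d)$, or a set $X$ of $\Oh(k\log k)$ vertices such that $B_G(X,12d)$ meets every essential cycle of $G[U]$.
\end{proposition}

In the next three lemmas, $n$ is a positive integer for which we assume the following.
\begin{equation}\label{eq:robust}
\text{For every set $X$ of at most $2n$ vertices, some essential cycle of $G[U]$ avoids $B_G(X,12d)$.}\tag{$*$}
\end{equation}

Let $T$ be a sequence of gates $(u_1,\chi_1),\dots,(u_n,\chi_n)$ with distinct centres.
The graph $G_T$ is obtained by splitting each $u_i$ into a vertex $u_i^+$, incident with the edges in $\chi_i$, and a vertex $u_i^-$, incident with the other edges at $u_i$.
These $2n$ vertices are \emph{poles}, and $u_i^+$ and $u_i^-$ are \emph{twins} of \emph{index} $i$.
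A \emph{link} is a path of $G_T$ between two distinct poles, and it is \emph{closed} if its ends are twins.
We also regard paths of $G_T$ as walks in $G$, and as the subgraphs of $G$ traced by these walks.

A set of links defines a graph on the poles, with an edge between the ends of each link.
A \emph{web} is a sequence $T$ as above together with a set $\mathcal{P}$ of at most $2n$ links contained in $B_G(U,3d)$, such that at most $n/4$ components of the graph defined by $\mathcal{P}$ contain no closed link.

\subsection{Webs of low congestion}

We first spread the links over the graph.

\begin{lemma}\label{lem:minimax}
There is a probability distribution $\mu$ on webs such that, for every vertex $v$, the expected number of links within distance $3d$ of $v$ is at most $28$.
\end{lemma}
\begin{proof}
Write $N(P):=B_G(P,3d)$.
There are finitely many webs.
By the minimax theorem, it suffices to find, for every probability measure $w$ on $V(G)$, a web with $\sum_{P\in\mathcal{P}}w(N(P))\leq28$.

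Call a vertex $v$ \emph{heavy} if $w(B_G(v,6d))>1/n$.
Let $Y$ be a maximal set of heavy vertices pairwise at distance greater than $12d$.
Then $\abs{Y}<n$, and $B_G(Y,12d)$ contains all heavy vertices.
By \eqref{eq:robust}, for $i=1,\dots,n$ we can choose an essential cycle $C_i$ of $G[U]$ avoiding $B_G(Y\cup\{u_1,\dots,u_{i-1}\},12d)$, and a gate $(u_i,\chi_i)$ that it crosses.
Let $T$ be this sequence of gates.

Call a link $P$ \emph{light} if it is contained in $B_G(U,3d)$ and $w(N(P))\leq14/n$.
Let $J$ be the graph defined by all light links.
Let $\mathcal{P}$ form a spanning forest of $J$ that includes a closed link in every component having one.
Then $\sum_{P\in\mathcal{P}}w(N(P))\leq28$.
It remains to show that at most $n/4$ components of $J$ have no closed light link.

Let $A$ be such a component, and let $p$ be a pole of $A$ with the largest index, say $i$.
The cycle $C_i$ has exactly one edge at $p$.
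Following $C_i$ from $p$ to the next centre gives a link $P$ whose other end is the twin of $p$ or has a larger index.
By the choice of $A$ and $p$, this link is not light.
No vertex of $C_i$ is heavy, so $P$ has a proper initial segment $L_A$ with
\[
5/n\leq w(N(L_A))\leq6/n.
\]
The only pole on $L_A$ is $p$.
Put $N_A:=N(L_A)\setminus B_G(u_i,3d)$, so that $w(N_A)\geq4/n$.
It suffices to show that the sets $N_A$ are pairwise disjoint.

Suppose that $z\in N_A\cap N_{A'}$ with $A\neq A'$.
Join $z$ to vertices $v$ of $L_A$ and $v'$ of $L_{A'}$ by paths of length at most $3d$, and let $W$ be the resulting walk from $v$ to $v'$.
Then $W$ avoids $u_i$ and lies in $B_G(U,3d)$, and $N(W)\subseteq B_G(\{v,v'\},6d)$.
Hence every link contained in $L_A\cup W\cup L_{A'}$ is light.
If $W$ contains no centre of $T$, then one such link joins $A$ to $A'$, a contradiction.
Otherwise, let $u_j$ be the first centre on $W$.
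Then $L_A\cup W$ contains a link from $p$ to a pole of index $j$.
This pole is in $A$, and $j\neq i$, so $j<i$.
But $u_j$ is within distance $6d$ of $C_i$, contrary to the choice of $C_i$.
\end{proof}

\subsection{Trimming}

Each link gives two \emph{rays}, one starting at each of its ends.
A \emph{trimmed web} is a web together with a choice of a non-empty initial segment of each ray.
These segments are its \emph{legs}, and a leg is \emph{complete} if it is the whole ray.
Legs coming from different rays or different trimmed webs are regarded as different objects.

Let $\Delta$ be the set of probability distributions on trimmed webs that induce $\mu$ on the underlying webs.
It is a non-empty convex polytope.
Given $x\in\Delta$, the \emph{mass} of a leg is the probability of its trimmed web.
By Lemma~\ref{lem:minimax}, every $x\in\Delta$ has the following property.
\begin{enumerate}[label=(M)]
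\item The total mass of all legs is at most $4n$, and the legs within distance $3d$ of any one vertex have total mass at most $56$.
\end{enumerate}
Let $\sigma_x(L)$ be the total mass of the legs within distance $2d$ of $L$.
A leg $L$ is \emph{$x$-balanced} if $\sigma_x(L)\leq2056$, and in addition $L$ is complete or $\sigma_x(L)\geq2000$.

\begin{lemma}\label{lem:balanced}
There is $x\in\Delta$ for which every leg of positive mass is $x$-balanced.
\end{lemma}
\begin{proof}
Let $\Phi(x)$ be the set of all $y\in\Delta$ supported on trimmed webs whose legs are all $x$-balanced.
This set is convex.
By (M), adding one vertex to a path increases $\sigma_x$ by at most $56$.
So every ray has an $x$-balanced initial segment: take the shortest one with $\sigma_x\geq2000$, or the whole ray if there is none.
Thus $\Phi(x)\neq\emptyset$.
Being $x$-balanced is a closed condition on $x$, so $\{(x,y):y\in\Phi(x)\}$ is closed.
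Now apply Theorem~\ref{thm:kakutani}.
\end{proof}

Fix such an $x$, and from now on consider only legs of positive mass.
A \emph{connector} is a path of $G$ of length at most $2d$.
A \emph{thread} is a subgraph of $G$ formed by at most three legs and at most two connectors, where each connector has both ends on these legs.
Every vertex of a thread is within distance $d$ of one of its legs, so threads lie in $B_G(U,4d)$.
The next lemma finds many new links far from any small collection of threads.

\begin{lemma}\label{lem:threads}
Let $\Theta$ be a union of at most $10^{-6}n$ threads.
There are a sequence $T$ of $n$ gates with distinct centres and a set of links of $G_T$, each contained in a thread at distance greater than $d$ from $\Theta$, such that either one of the links is closed, or the graph they define has at most $n/2$ components.
\end{lemma}
\begin{proof}
Call a leg \emph{dead} if it is within distance $2d$ of $\Theta$, and \emph{alive} otherwise.
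A thread whose legs are alive is at distance greater than $d$ from $\Theta$.
Each leg of $\Theta$ makes a mass of at most $2056$ dead.
Each connector lies in a ball of radius $d$, so by (M) it makes a mass of at most $56$ dead.
The total dead mass $m$ is therefore at most $6280\cdot10^{-6}n$.

Call a leg \emph{bad} if it is dead, or if the dead legs within distance $2d$ of it have mass greater than $1000$.
Count the pairs consisting of a leg and a dead leg within distance $2d$ of it, weighted by the product of their masses.
The total is at most $2056m$, since dead legs are balanced.
Hence the bad legs have mass at most $m+2056m/1000\leq n/8$.
This mass is the expected number of bad legs, so we can fix a trimmed web of positive probability with at most $n/8$ bad legs.
Let $(T,\mathcal{P})$ be its underlying web.

Take all links of $G_T$ that are contained in a thread whose legs are alive, and let $J$ be the graph they define.
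Assume that none of them is closed.
We classify each component $A$ of $J$ according to the legs of the fixed trimmed web that start in $A$.

\medskip\noindent\textbf{Case 1.} One of these legs is bad.

There are at most $n/8$ such components.

\medskip\noindent\textbf{Case 2.} None of these legs is bad, and all are complete.

Every link of $\mathcal{P}$ with an end in $A$ is then an alive leg, so it gives an edge of $J$ and is not closed.
Thus $A$ is a union of components of the graph defined by $\mathcal{P}$ that contain no closed link.
There are at most $n/4$ such components $A$.

\medskip\noindent\textbf{Case 3.} None of these legs is bad, and one of them, say $L_A$, is not complete.

Let $p$ be the pole at which $L_A$ starts.
The alive legs $Q$ within distance $2d$ of $L_A$ have mass at least $1000$.
For each of them, fix a connector $W$ from $L_A$ to $Q$.

Suppose that $W\cup Q$ contains a centre of $T$.
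Follow $L_A$ from $p$ to the first vertex of $W$, and continue in $W\cup Q$ to a nearest centre.
This is a walk in $G_T$ from $p$ to a pole $q$, and it lies in the thread $L_A\cup W\cup Q$.
Hence $q\in A$, and $Q$ is within distance $2d$ of the centre corresponding to $q$.
By (M), the legs $Q$ of this kind have mass at most $56\abs{A}$.

Call the remaining legs $Q$ \emph{private} to $A$.
If $Q$ were private to two components $A$ and $A'$, with connectors $W$ and $W'$, then the thread $L_A\cup W\cup Q\cup W'\cup L_{A'}$ would contain a link between $A$ and $A'$.
So each leg is private to at most one component.
If $t$ components fall under Case~3, then summing over them gives $1000t\leq56\cdot2n+4n$, and so $t\leq n/8$.

\medskip
In total, $J$ has at most $n/8+n/4+n/8=n/2$ components.
\end{proof}

It remains to turn links into cycles.

\begin{proof}[Proof of Proposition~\ref{prop:far}]
Let $n:=\lceil ck\log k\rceil$ for a sufficiently large constant $c$.
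We may assume \eqref{eq:robust}.
We show that for every $\Theta$ as in Lemma~\ref{lem:threads}, there is an essential cycle contained in a union of $\Oh(\log n)$ threads at distance greater than $d$ from $\Theta$.
Starting with $\Theta$ empty and adding the threads used in each round, we can then repeat this $k$ times, which gives the packing.

Take $T$ and the links given by Lemma~\ref{lem:threads}.
The edges of $G_T$ at $u_i^+$ are exactly those in $\chi_i$.
So a link uses an odd number of edges of $\chi_i$ if and only if $u_i^+$ is one of its ends.
In particular, a closed link is a closed walk of $G$ that uses an odd number of edges of some $\chi_i$.

If no link is closed, then take a spanning forest of the graph defined by the links, and add an edge between each pair of twins.
The result has $2n$ vertices and at least $5n/2$ edges, so by Lemma~\ref{lem:girth} it has a cycle of length $\Oh(\log n)$.
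This cycle contains an added edge $u_i^+u_i^-$.
Its links concatenate to a closed walk of $G$, and exactly one of them has $u_i^+$ as an end.
So this walk, too, uses the edges of $\chi_i$ an odd number of times in total.

In both cases, the edges used an odd number of times by the walk form an edge-disjoint union of cycles.
One of these cycles crosses $(u_i,\chi_i)$, as required.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

For the first three theorems, we remove the medium cycles and apply one of the two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:induced}]
Using colour-coding, choose greedily a maximal induced packing of medium $S$-cycles.
We may assume that it has fewer than $k$ members.
Let $X'$ be the set of their vertices, so $\abs{X'}\leq3\ell k$.
The induced subgraph $G':=G-B_G(X',1)$ has no medium $S$-cycle, and we apply Proposition~\ref{prop:induced} to $G'$ and $S\cap V(G')$.
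An induced packing in $G'$ is an induced packing in $G$.
If we obtain a set $X$ instead, then we return $X\cup X'$, which has size $\Oh(\ell k+\rho k\log k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:far}]
Take a maximal distance-$d$ packing of medium $S$-cycles.
We may assume that it has fewer than $k$ members, and we let $X'$ contain one vertex of each.
Every medium $S$-cycle is contained in $B_G(X',d+3\ell)$.
Consider all $f$-gates of $G$ for which $f$ is incident with $S$ and lies on no medium cycle.
By Lemma~\ref{lem:gates}(i), every $(\ell,S)$-cycle avoiding $B_G(X',d+3\ell)$ is essential.

Apply Proposition~\ref{prop:far} with $U:=V(G)$ and with $d+\ell$ in place of $d$.
If it gives a set $X$, then $X\cup X'$ is as required.
Otherwise we have $k$ essential cycles pairwise at distance greater than $d+\ell$.
By Lemma~\ref{lem:gates}(ii), for each such cycle $Z$ there is an $(\ell,S)$-cycle contained in $B_G(Z,\lfloor\ell/2\rfloor)$.
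These cycles form a distance-$d$ packing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Take a maximal distance-$d$ packing of medium cycles, which we may assume to have fewer than $k$ members.
On each member choose at most $\lceil3\ell/d\rceil$ vertices such that every vertex of the member is within distance $d$ of one of them.
Let $X'$ be the set of chosen vertices.
Then $G':=G-B_G(X',2d)$ has no medium cycle.

Apply Proposition~\ref{prop:far} to $G$, using all $f$-gates of $G'$ for all $f\in E(G')$, and with $U:=V(G)\setminus B_G(X',6d)$.
Cycles contained in $B_G(U,4d)$ lie in $G'$, so the essential ones have length at least $\ell$ by Lemma~\ref{lem:gates}(iii).
Every cycle of $G[U]$ of length at least $\ell$ is essential by Lemma~\ref{lem:gates}(i).
Hence we obtain either the packing, or a set $X$ for which $X\cup X'$ is as required.
\end{proof}

For $A$-paths a single link suffices in each round, which saves the logarithmic factor.

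\begin{proof}[Proof of Theorem~\ref{thm:gallai}]
Let $G'$ consist of two disjoint copies of $G$ and, for each $a\in A$, an edge between its two copies $a_1$ and $a_2$.
We apply the lemmas of Section~\ref{sec:webs} to $G'$, with the gates $(a_1,\{a_1a_2\})$, with $U:=V(G')$, and with $n:=2\cdot10^6k$.

The two copies of an $A$-path of $G$, together with the edges joining their ends, form an essential cycle.
The projection from $G'$ to $G$ does not increase distances.
So if \eqref{eq:robust} fails for a set $X$, then the projection of $X$ is as required.

Assume \eqref{eq:robust}.
Both outcomes of Lemma~\ref{lem:threads} provide at least one link.
Applying that lemma $2k$ times, and adding one thread to $\Theta$ each time, gives $2k$ links pairwise at distance greater than $d$ in $G'$.
Each of them visits copies of two distinct vertices of $A$.
This is clear unless the link is closed, and a closed link uses its own edge $a_1a_2$ once and must return along another edge between the two copies of $G$.
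Hence each link contains an $A$-path within one copy of $G$.
At least $k$ of these paths lie in the same copy, and they form a distance-$d$ packing in $G$.
\end{proof}

\section{Open problems}\label{sec:open}

We first explain which of our bounds are tight.
Replace every edge of a graph $H$ by a path of length $2r+1$.
All cycles meeting a given ball of radius $r$ then pass through a common vertex of $H$, namely the one nearest to the centre of the ball.
Apply this to the graphs showing that the bound for long cycles in~\cite{MNSW} is tight.
It follows that
\[
\Omega\bigl(k\log k+k\ell/(r+1)\bigr)
\]
balls of radius $r$ may be needed, even if $S=V(G)$ and there are no $k$ vertex-disjoint $(\ell,S)$-cycles.
Thus Theorem~\ref{thm:induced} is optimal for fixed $\ell$ and for $S=V(G)$, and Theorem~\ref{thm:long} is optimal for its radius.
In Theorem~\ref{thm:far}, the number of balls is optimal, and the radius must grow linearly with $\ell$ if that number is to depend only on $k$.
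A radius of at least $d$ is necessary as well~\cite{CDJ}.

The main remaining question is Conjecture~8.6 of~\cite{AK} for arbitrary $S$ and unbounded $\ell$.
Theorem~\ref{thm:induced} is within a factor $\Oh(\min\{\ell,\log k\})$ of it.
Our construction spends $\Oh(\ell)$ vertices to protect every repair, although each cycle of the final packing uses only one.
To our knowledge, the bound $\Oh(\ell k+k\log k)$ is open even for vertex-disjoint $(\ell,S)$-cycles.
More generally, we do not know whether Theorem~\ref{thm:long} holds for $(\ell,S)$-cycles.

Finally, Section~\ref{sec:webs} relies on a fixed point theorem and gives no efficient algorithm.
It would be interesting to find algorithmic proofs of Theorems~\ref{thm:far}--\ref{thm:gallai}, and to decide whether $2k-2$ balls of radius $\Oh(d)$ suffice in Theorem~\ref{thm:gallai}, a possibility raised in~\cite{DGH}.

\begin{thebibliography}{99}
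\bibitem{AF} R. Aharoni and T. Fleiner, On a lemma of Scarf, \emph{J. Combin. Theory Ser. B} 87 (2003), 72--80.
\bibitem{AGHK} J. Ahn, J. P. Gollin, T. Huynh, and O. Kwon, A coarse Erd\H{o}s--P\'osa theorem, \emph{Proc. SODA 2025}; extended version on arXiv.
\bibitem{AK} J. Ahn and O. Kwon, Erd\H{o}s--P\'osa property for induced packings of long $S$-cycles, arXiv:2608.22349.
\bibitem{ABBD} S. Albrechtsen, M. Bonamy, R. Bourneuf, and J. Davies, The coarse Erd\H{o}s--P\'osa theorem, arXiv:2609.29414.
\bibitem{AHL} N. Alon, S. Hoory, and N. Linial, The Moore bound for irregular graphs, \emph{Graphs Combin.} 18 (2002), 53--57.
\bibitem{AYZ} N. Alon, R. Yuster, and U. Zwick, Color-coding, \emph{J. ACM} 42 (1995), 844--856.
\bibitem{BJS} H. Bruhn, F. Joos, and O. Schaudt, Long cycles through prescribed vertices have the Erd\H{o}s--P\'osa property, \emph{J. Graph Theory} 87 (2018), 275--284.
\bibitem{CDJ} M. Chudnovsky, V. Dujmovi\'c, G. Joret, R. Kaul, P. Micek, P. Morin, and A. Scott, Far-apart Erd\H{o}s--P\'osa property of long cycles, arXiv:2607.12136.
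\bibitem{CEL} M. Chudnovsky, Ajaykrishnan E S, and D. Lokshtanov, (Treewidth, Clique)-boundedness and poly-logarithmic tree-independence, arXiv:2510.15074.
\bibitem{CHR} M. Conforti, R. Hassin, and R. Ravi, Reconstructing edge-disjoint flow paths, \emph{Oper. Res. Lett.} 31 (2003), 273--276.
\bibitem{DGH} M. Distel, U. Giocanti, J. Hodor, C. Legrand-Duchesne, and P. Micek, A coarse Gallai theorem, arXiv:2601.18439.
\bibitem{DJMM} V. Dujmovi\'c, G. Joret, P. Micek, and P. Morin, Erd\H{o}s--P\'osa property of cycles that are far apart, arXiv preprint, 2024.
\bibitem{EP} P. Erd\H{o}s and L. P\'osa, On independent circuits contained in a graph, \emph{Canad. J. Math.} 17 (1965), 347--352.
\bibitem{HJ} R. Hickingbotham and G. Joret, An induced $A$-path theorem, arXiv preprint, 2025.
\bibitem{Kak} S. Kakutani, A generalization of Brouwer's fixed point theorem, \emph{Duke Math. J.} 8 (1941), 457--459.
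\bibitem{MNSW} F. Mousset, A. Noever, N. \v{S}kori\'c, and F. Weissenberger, A tight Erd\H{o}s--P\'osa function for long cycles, \emph{J. Combin. Theory Ser. B} 125 (2017), 21--32.
\bibitem{PW} M. Pontecorvi and P. Wollan, Disjoint cycles intersecting a set of vertices, \emph{J. Combin. Theory Ser. B} 102 (2012), 1134--1141.
\bibitem{Sim} M. Simonovits, A new proof and generalizations of a theorem of Erd\H{o}s and P\'osa on graphs without $k+1$ independent circuits, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 191--206.
\end{thebibliography}

\end{document}
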